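\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The Hartree equation below $L^2$]{Sharp \textit{a priori} bounds for the Hartree equation below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hartree equation $i\partial_tu+\frac12\Delta u=\pm(|x|^{-\gamma}*|u|^2)u$ in $H^s(\R^d)$, where $d\ge3$, $0<\gamma<2$ and $s<0$. It is well-posed in $L^2$, and norm inflation was known for $s\le-\frac d2$. For the repulsive sign we decide between \emph{a priori} bounds and norm inflation in the whole intermediate range, apart from one endpoint. Large solutions without symmetry obey global $H^s$ bounds if $s>\max\{\frac\gamma2-1,-\frac12\}$, and norm inflation occurs below this exponent. In particular, the repulsive Schr\"odinger--Poisson equation on $\R^3$ has a global weak solution for every datum in $H^s$ above the scaling exponent $-\frac12$. For the attractive sign we obtain a smaller range, which for Schr\"odinger--Poisson is $s>-\frac14$. The proof couples almost conservation of the mass below each frequency with interaction Morawetz estimates.
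\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, $0<\gamma<2$ and $w(x)=|x|^{-\gamma}$. We consider the Cauchy problem for the Hartree equation on $\R^d$,
\begin{equation}\label{E:H}
i\partial_tu+\tfrac12\Delta u=\sigma\cN(u),\qquad \cN(u)=(w*|u|^2)u,\qquad u(0)=u_0,
\end{equation}
which is repulsive for $\sigma=1$ and attractive for $\sigma=-1$. The case $d=3$, $\gamma=1$ is the Schr\"odinger--Poisson equation. The scaling
\[
u(t,x)\mapsto\lambda^{(d+2-\gamma)/2}u(\lambda^2t,\lambda x)
\]
preserves $\dot H^{s_c}$, where $s_c=\frac\gamma2-1<0$. Data in $H^\infty=\bigcap_kH^k$ have unique global solutions in $C(\R;H^\infty)$, and the problem is globally well-posed in $L^2$; see \cite{GV1,Caz,MXZ}. Galilean invariance stops the perturbative theory at $L^2$. Indeed, Miao--Xu--Zhao \cite{MXZ}, following Christ--Colliander--Tao \cite{CCT1}, showed that the flow is not uniformly continuous in $H^s$ for $s<0$, and that norm inflation occurs for $s\le-\frac d2$. The later norm inflation theorems of Bhimani--Haque \cite{BH} do not reach above $-\frac d2$ for our $d$ and $\gamma$. Solutions of infinite mass have been constructed in Lebesgue and Fourier--Lebesgue spaces \cite{Hy}, and for the power nonlinearity there is a radial theory in negative Sobolev spaces \cite{KMMV}. To our knowledge, it was not known for any $-\frac d2<s<0$ whether the $H^s$ norm of general data controls that of the solution.

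For the one dimensional cubic NLS this question has a longer history. Bounds below $L^2$ were found by Christ--Colliander--Tao \cite{CCT2} and Koch--Tataru \cite{KT1,KT2}, reaching $s=-\frac14$. Complete integrability then gave bounds \cite{KT3,KVZ} and well-posedness \cite{HKV} for $s>-\frac12$. The work closest to ours is that of Ifrim--Martinez--Tataru \cite{IMT}, who obtain small data bounds for $s>-\frac12$ without integrability, for one dimensional defocusing cubic equations with bounded smooth symbols. Equation \eqref{E:H} has a singular symbol, and in higher dimensions every rectangle of frequencies is resonant.

Our thresholds for the two signs are
\[
s_+=\max\Big\{\frac\gamma2-1,-\frac12\Big\},\qquad s_-=-\frac{(2-\gamma)(1-2s_+)}{2(5-\gamma)}.
\]
They satisfy $s_+<s_-<0$. When $\gamma=1$, $s_+=-\frac12$ and $s_-=-\frac14$.

\begin{theorem}\label{T:main}
Let $\sigma=\pm1$ and $s_\pm<s<0$. Given $R,T>0$, there is $C(R,T)$ such that every solution of \eqref{E:H} with $u_0\in H^\infty$ and $\|u_0\|_{H^s}\le R$ obeys
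\begin{equation}\label{E:main}
\|u\|_{L^\infty_{[0,T]}H^s}\le C(R,T)\|u_0\|_{H^s}.
\end{equation}
For $\sigma=1$ one can take
\begin{equation}\label{E:const}
C(R,T)\lesssim(1+R^2\Gamma)^{\frac{|s|}{2(s-s_+)}},\qquad
\Gamma=\begin{cases}1,&\gamma>1,\\ \log(2+R+T),&\gamma=1,\\ (1+T)^{(1-\gamma)/2},&\gamma<1.\end{cases}
\end{equation}
\end{theorem}

For $\sigma=1$ and $\gamma>1$ the bound is uniform in time. In that case the proof also covers $s=s_c$, with a uniform constant for small data and a constant depending on the frequency profile of $u_0$ for large data.

When $\gamma\ge1$ our estimates give a meaning to the nonlinearity for data of infinite mass. Let $S_M$ be the smooth projection to frequencies $\lesssim M$ defined in \S\ref{S:norms}.

\begin{corollary}\label{C:exist}
Let $1\le\gamma<2$, and let $\sigma,s$ be as in Theorem \ref{T:main}. For each $u_0\in H^s$ there is $u\in C([0,\infty);H^s)$ which satisfies \eqref{E:main} and
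\[
u(t)=e^{it\Delta/2}u_0-i\sigma\lim_{M\to\infty}\int_0^te^{i(t-t')\Delta/2}\cN(S_Mu(t'))\,dt'.
\]
The limit is over dyadic $M$ and exists in $C([0,T];H^{-4})$ for all $T$.
\end{corollary}

The exponent $s_+$ cannot be lowered, even when $\gamma<1$ and it lies strictly above scaling.

\begin{theorem}\label{T:sharp}
Let $\sigma=\pm1$ and $s<s_+$. For every $\eps>0$ there are $u_0\in\mathcal S$ and $0<t<\eps$ such that $\|u_0\|_{H^s}<\eps$ and $\|u(t)\|_{H^s}>\eps^{-1}$.
\end{theorem}

We do not prove uniqueness or continuous dependence for the solutions in Corollary \ref{C:exist}. We also leave open the bound \eqref{E:main} for large data at $s=s_+$ and, for the attractive sign, in the range $s_+\le s\le s_-$.

Two known schemes enter the proof. From \cite{CCT2,KT1} and Christ--Holmer--Tataru \cite{CHT} we take the use of almost conserved quantities, one for each dyadic frequency, to join space-time estimates on intervals of frequency dependent length. From Ifrim--Tataru \cite{IT1,IT2} we take the bootstrap of translation invariant bilinear bounds through frequency localized interaction Morawetz identities. Such identities go back to \cite{CKSTT,PV}, and the favorable sign of a repulsive Hartree term in them is known \cite{GV2}. The main point here is that the errors caused by frequency truncation, apart from one term with that sign, are controlled by a two-particle Morrey norm which the identity itself supplies. No normal form correction is needed.

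We introduce this norm in \S\ref{S:norms} and prove the Morawetz and bilinear estimates in \S\ref{S:basic}. The effect of high frequencies on low ones is estimated in \S\ref{S:trilinear}, and the remaining interactions in \S\ref{S:energy}. Theorem \ref{T:main} and its corollary are proved in \S\ref{S:proof}, and Theorem \ref{T:sharp} in \S\ref{S:sharp}.

We end with a heuristic account of the exponents, which is not used in the proofs. A wave of frequency $N$ and unit $H^s$ norm has mass $m=N^{-2s}$. Its potential is at most $mN^\gamma$, which is small compared with $N^2$ when $s>s_c$. On passing a slow wave at unit distance it transfers momentum $m/N$, which is small when $s>-\frac12$. In the attractive case it can also form a bound state of width $\lambda^{-1}$, where $\lambda^{2-\gamma}=m$. The internal force $\lambda^3$ has the wrong sign in the Morawetz identity, and can be neglected only for a time $N\lambda^{-3}$. For $\gamma=1$ this time is $N^{1+6s}$. Each such interval changes the mass by a fraction $m/N$, and the total over unit time, $N^{-2-8s}$, is small when $s>-\frac14$.

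\section{Function spaces}\label{S:norms}

The letters $\kappa,L,M,N$ denote dyadic numbers $\ge1$, and sums in $r,\rho$ run over $2^{\mathbb Z}$. We write $f^h=f(\cdot+h)$. A function has frequency in a set if its spatial Fourier transform is supported there.

Fix a smooth radial $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put
\[
S_N=\chi^2(D/N),\qquad u_{\le N}=S_Nu,\qquad u_N=u_{\le N}-u_{\le N/2}.
\]
Then $S_LS_M=S_L$ for $L<M$. As in \cite{CHT}, large data are handled by a parameter in the Sobolev norm. For $s<0$ let
\begin{equation}\label{E:Hk}
\|f\|_{H^s_\kappa}^2=\int(\kappa^2+|\xi|^2)^s|\hat f|^2\,d\xi\approx\sum_{N\ge\kappa}N^{2s}\|S_Nf\|_{L^2}^2,
\end{equation}
so that $\|f\|_{H^s_\kappa}\le\|f\|_{H^s}\le\kappa^{|s|}\|f\|_{H^s_\kappa}$.

On functions of two points $x,y\in\R^d$ let $\nabla_-=\nabla_x-\nabla_y$. For $f,g$ on $I\times\R^d$, set $\Psi(t,x,y)=f(t,x)g(t,y)$ and
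\[
\B_I(f,g)^2=\sup_{r>0,\,h\in\R^d}\int_I\iint_{|x-y-h|\le r}\Big(\frac{|\nabla_-\Psi|^2}{r}+\frac{|\Psi|^2}{r^3}\Big)\,dx\,dy\,dt.
\]
This is a Morrey--Campanato norm, as in \cite{PeV}, in the relative position. It is symmetric, is a seminorm in each argument, and is unchanged by translating either argument. Consequently, convolving an argument with a finite measure increases $\B_I$ by at most a factor equal to the total variation of the measure. We use this without further comment. Also, $\B_I^2$ is subadditive in $I$.

Fix $T>0$, $\kappa$, $0\le\theta\le1$, and positive numbers $(m_N)_{N\ge\kappa}$ with
\begin{equation}\label{E:slow}
m_N\le m_{2N}\le2m_N.
\end{equation}
The time scale at frequency $N$ is $T_N=TN^{-\theta}$. For $J=[0,T']\subset[0,T]$ we measure solutions by
\[
E_J(u)=\sup_{N\ge\kappa}\frac{\|u_{\le N}\|^2_{L^\infty_JL^2}}{m_N},\qquad
X_J(u)=\sup_{\kappa\le N\le M}\ \sup_{\substack{I\subset J\\|I|\le T_M}}\frac{\B_I(u_{\le N},u_{\le M})^2}{Mm_Nm_M}.
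\]

It remains to define the small parameter. Let
\[
\ell_N=\begin{cases}N^{\gamma-1},&\gamma>1,\\ \log(2+N^2T),&\gamma=1,\\ (1+T)^{(1-\gamma)/2},&\gamma<1,\end{cases}
\qquad \omega_r=\min\{1,\sqrt T/r\}.
\]
Summing geometric series gives
\begin{equation}\label{E:ell}
\sum_{r\ge1/N}r^{1-\gamma}\omega_r\lesssim\ell_N,\qquad L^{\gamma-1}\lesssim\ell_M\quad(1\le L\le M).
\end{equation}
We put
\begin{equation}\label{E:delta}
\eps_N=\frac{\ell_Nm_N}N,\qquad
\delta=\sum_{N\ge\kappa}N^\theta\eps_N+\frac{1-\sigma}2\sup_{N\ge\kappa}m_N\Big(\frac{T_N}N\Big)^{\frac{2-\gamma}3}.
\end{equation}
Implicit constants in \S\S\ref{S:basic}--\ref{S:energy} depend only on $d$ and $\gamma$.

\section{Basic estimates}\label{S:basic}

The kernel $w_L=S_Lw$ is real and even. Since $w$ is homogeneous, locally integrable and smooth away from the origin,
\begin{equation}\label{E:kernel}
|\nabla^jw_L(x)|\lesssim(L^{-1}+|x|)^{-\gamma-j}\lesssim\sum_{r\ge1/N}r^{-\gamma-j}1_{|x|\le r}
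\end{equation}
for $L\approx N$ and $j=0,1,2$.

\subsection{Interaction Morawetz estimate}
By a \emph{weight} we mean a function $\phi(x)=(r^2+|x-h|^2)^{1/2}$ with $r>0$ and $h\in\R^d$. Weights are convex and $|\nabla\phi|\le1$. Moreover
\begin{equation}\label{E:phi}
|\nabla\phi(x)-\nabla\phi(x')|\le2\min\Big\{1,\frac{|x-x'|}{|x-h|}\Big\},
\end{equation}
because $\nabla\phi(x)$ is a projection of the unit vector along $(x-h,r)$. Define
\begin{multline*}
\cQ_\phi(F,f,g)=\Re\int_I\iint\overline{g(y)}\,\nabla\phi(x-y)\cdot\\
\Big[\overline{F(x)}\,\nabla_-\big(f(x)g(y)\big)-\overline{f(x)}\,\nabla_-\big(F(x)g(y)\big)\Big]dx\,dy\,dt.
\end{multline*}

\begin{lemma}\label{L:Mor}
Let $f,g\in C^1(I;L^2)$ have frequency in $|\xi|\le2M$, and put $F=(i\partial_t+\frac12\Delta)f$, $G=(i\partial_t+\frac12\Delta)g$. Let $K\ge0$, and suppose that $\cQ_\phi(F,f,g)\ge-K$ and $\cQ_\phi(G,g,f)\ge-K$ for all weights. Then
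\[
\B_I(f,g)^2\le C_d\big(M\|f\|_{L^\infty_IL^2}^2\|g\|_{L^\infty_IL^2}^2+K\big).
\]
\end{lemma}

\begin{proof}
The function $\Psi=f(x)g(y)$ solves the Schr\"odinger equation on $\R^{2d}$ with source $H=F(x)g(y)+f(x)G(y)$. Its momentum density satisfies
\[
\partial_t\Im(\bar\Psi\partial_k\Psi)=-\partial_l\Re(\partial_k\bar\Psi\partial_l\Psi)+\tfrac14\partial_k\Delta|\Psi|^2+\Re(\bar H\partial_k\Psi-\bar\Psi\partial_kH).
\]
Test this against the gradient of $\phi(x-y)$ in $\R^{2d}$. The quantity
\[
\mathcal M(t)=\iint\nabla\phi(x-y)\cdot\Im(\bar\Psi\nabla_-\Psi)\,dx\,dy
\]
then has increment over $I$ equal to
\[
\int_I\iint\Big(\nabla^2\phi\,(\nabla_-\Psi,\nabla_-\bar\Psi)-\Delta^2\phi\,|\Psi|^2\Big)+\cQ_\phi(F,f,g)+\cQ_{\check\phi}(G,g,f),
\]
where $\phi$ is evaluated at $x-y$ and $\check\phi(x)=\phi(-x)$. We have $\nabla^2\phi\ge r^2\phi^{-3}$ and
\[
-\Delta^2\phi=\frac{(d-1)(d-3)}{\phi^3}+\frac{6(d-3)r^2}{\phi^5}+\frac{15r^4}{\phi^7}.
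\]
As $d\ge3$, both are nonnegative. On the ball of radius $r$ about $h$ they are $\gtrsim r^{-1}$ and $\gtrsim r^{-3}$, respectively. Finally, $|\mathcal M|\le4M\|f\|_{L^2}^2\|g\|_{L^2}^2$.
\end{proof}

\subsection{Bilinear estimates}

\begin{lemma}\label{L:bi}
Let $g$ have frequency in $|\xi|\le2L$. Then, uniformly in $h$,
\begin{equation}\label{E:bi1}
\|fg^h\|_{L^2_IL^2_x}^2\lesssim L^{d-3}\B_I(f,g)^2.
\end{equation}
If in addition $f$ has frequency in $M/8\le|\xi|\le2M$, then
\begin{align}
\int_I\iint_{|x-y-h|\le r}|f(x)g(y)|^2&\lesssim rM^{-2}\B_I(f,g)^2,&&L\le M/32,\label{E:bi2}\\
\|fg^h\|_{L^2_IL^2_x}^2&\lesssim L^{d-1}M^{-2}\B_I(f,g)^2,&&L\le M.\label{E:bi3}
\end{align}
\end{lemma}

\begin{proof}
Since $g=S_{2L}g$, we have $|g|^2\lesssim L^d(1+L|\cdot|)^{-d-1}*|g|^2$. Covering $\R^d$ by balls of radius $1/L$ gives
\begin{equation}\label{E:bern}
\|fg^h\|_{L^2_IL^2_x}^2\lesssim L^d\sup_{h'}\int_I\iint_{|x-y-h'|\le1/L}|f(x)g(y)|^2,
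\end{equation}
which proves \eqref{E:bi1}. In \eqref{E:bi2}, the symbol of $\nabla_-$ has modulus between $M/16$ and $4M$ on the Fourier support of $\Psi=f(x)g(y)$. Hence
\[
\Psi(x,y)=\int k(z)\cdot(\nabla_-\Psi)(x-z,y+z)\,dz,\qquad\|k\|_{L^1}\lesssim M^{-1},
\]
and Minkowski's inequality gives \eqref{E:bi2}. For $L\le M/32$, \eqref{E:bi3} follows from \eqref{E:bi2} and \eqref{E:bern}. Otherwise it follows from \eqref{E:bi1}.
\end{proof}

\section{Trilinear estimate}\label{S:trilinear}

In this section and the next, $u$ is an $H^\infty$ solution of \eqref{E:H} with
\begin{equation}\label{E:boot}
E_J(u)\le3,\qquad X_J(u)\le20C_d.
\end{equation}
Set
\[
Z_M=\cN(u_{\le M})-\cN(u_{\le M/2}),\qquad q_M=|u_{\le M}|^2-|u_{\le M/2}|^2.
\]
For $N\ge\kappa$ and $M\ge128N$ we separate from $S_NZ_M$ a real potential, writing
\begin{equation}\label{E:split}
S_NZ_M=W_{N,M}u_{\le N}+\cR_{N,M},\qquad W_{N,M}=w_{16N}*q_M.
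\end{equation}
Both terms have frequency $O(N)$.

\begin{proposition}[Trilinear estimate]\label{P:tri}
Let $g$ have frequency in $|\xi|\le2N$. Suppose that $\|g\|^2_{L^\infty_JL^2}\le\mu$, and that $\B_I(u_{\le M},g)^2\le Mm_M\mu$ whenever $I\subset J$ and $|I|\le T_M$. Then, uniformly in $h,h'$,
\[
N^{-1}\|\nabla W_{N,M}\,u_{\le4N}^h\,g^{h'}\|_{L^1_JL^1_x}+\|\cR_{N,M}\,g^h\|_{L^1_JL^1_x}\lesssim M^\theta\eps_M(m_N\mu)^{1/2}.
\]
If $\gamma\ge1$, the same bound holds for $\|W_{N,M}u_{\le N}\,g\|_{L^1_JL^1_x}$.
\end{proposition}

\begin{proof}
Since $J$ is covered by $O(M^\theta)$ intervals $I$ of length at most $T_M$, it is enough to prove the bounds on one of them without the factor $M^\theta$. Write $W=W_{N,M}$ and
\[
u_M^*=u_{\le M}+u_{\le M/2}-2u_{\le M/8},\qquad q_M^*=\Re\big(u_M\overline{u_M^*}\big).
\]
Both $u_M$ and $u_M^*$ have frequency in $M/8\le|\xi|\le2M$, and both are convolutions of $u_{\le M}$ with measures of bounded variation norm. The difference $q_M-q_M^*=2\Re(u_M\overline{u_{\le M/8}})$ has frequency in $|\xi|\ge M/4$.

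Let $\hat k_L(\xi)=\hat w(\xi)\psi(\xi/L)$, where $\psi$ is smooth, equals $1$ for $\frac14\le|\xi|\le3$, and is supported in $\frac18\le|\xi|\le4$. As $\hat w=c|\xi|^{\gamma-d}$, we have $\|k_L\|_{L^1}\lesssim L^{\gamma-d}$. From $Z_M=(w*q_M)u_{\le M}+(w*|u_{\le M/2}|^2)u_M$ and the frequency supports,
\begin{multline*}
\cR_{N,M}=[S_N,W]u_{\le4N}+\sum_{8N\le L\le M}S_N\big((k_L*q_M)u_L\big)\\
+S_N\big((k_M*|u_{\le M/2}|^2)u_M\big).
\end{multline*}
The outer $S_N$ in the last two terms is an average of translations and can be dropped.

\medskip\noindent\textit{Case 1. The terms containing $W$.}
We have $W=w_{16N}*q_M^*$. Apply \eqref{E:kernel} and Cauchy--Schwarz, and bound each factor by \eqref{E:bi2} or by the masses. For $j=0,1$ this gives
\begin{align*}
\|\nabla^jW\,&u_{\le4N}^h\,g^{h'}\|_{L^1_IL^1_x}\\
&\lesssim\sum_{r\ge1/N}r^{-\gamma-j}\int_I\iint_{|x-z|\le r}|u_M(z)u_{\le4N}^h(x)|\,|u_M^*(z)g^{h'}(x)|\\
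&\lesssim m_M(m_N\mu)^{1/2}\sum_{r\ge1/N}r^{-\gamma-j}\min\{r/M,T\}.
\end{align*}
For $j=1$ the last sum is $\lesssim N^\gamma/M\lesssim N\ell_M/M$. For $j=0$ and $\gamma\ge1$ it is $\lesssim\ell_M/M$. This proves both assertions about $W$. If $K_N$ is the kernel of $S_N$, then
\[
[S_N,W]f(x)=-\int\!\!\int_0^1K_N(z)\,z\cdot\nabla W(x-\tau z)f(x-z)\,d\tau\,dz
\]
and $\|zK_N\|_{L^1}\lesssim N^{-1}$. So the commutator is covered by the case $j=1$.

\medskip\noindent\textit{Case 2. $8N\le L\le M/16$.}
Now $k_L*q_M=k_L*q_M^*$. Pair $u_M$ with $u_L$ and $u_M^*$ with $g$, and use \eqref{E:bi3} twice. The contribution is at most a constant times
\begin{multline}\label{E:L}
L^{\gamma-d}\Big(\frac{L^{d-1}m_Mm_L}M\Big)^{1/2}\Big(\frac{N^{d-1}m_M\mu}M\Big)^{1/2}\\
\le\frac{L^{\gamma-1}m_M}M\Big(\frac NL\Big)^{\frac{d-2}2}(m_N\mu)^{1/2},
\end{multline}
where we used $m_L\le(L/N)m_N$. By \eqref{E:ell} and $d\ge3$, the sum in $L$ is $\lesssim\eps_M(m_N\mu)^{1/2}$.

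\medskip\noindent\textit{Case 3. $M/8\le L\le M$, and the last term.}
Since $q_M=\Re\big(u_M\overline{(u_{\le M}+u_{\le M/2})}\big)$, each of these terms contains a factor $u_M$ or its conjugate. Pair it with $g$ and use \eqref{E:bi3}. By \eqref{E:bi1}, the product of the other two factors has squared $L^2$ norm $\lesssim M^{d-2}m_M^2$. We obtain \eqref{E:L} with $L=M$.
\end{proof}

\section{Energy bound}\label{S:energy}

The function $u_{\le N}$ solves the Schr\"odinger equation with source $F_N=\sigma S_N\cN(u)$. We now estimate the effect of this source on the mass and on the Morawetz identity.

\begin{proposition}[Energy bound]\label{P:energy}
Assume \eqref{E:boot}, and let $N\ge\kappa$. For $t\in J$,
\begin{equation}\label{E:mass}
\|u_{\le N}(t)\|_{L^2}^2\le\|u_{\le N}(0)\|_{L^2}^2+C\delta m_N.
\end{equation}
If $I\subset J$, $|I|\le T_N$, and $g$ has frequency in $|\xi|\le2L$, then for every weight
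\begin{equation}\label{E:source}
\cQ_\phi(F_N,u_{\le N},g)\ge-C\delta\Big((N+L)m_N\|g\|_{L^\infty_IL^2}^2+\B_I(u_{\le64N},g)^2\Big).
\end{equation}
\end{proposition}

Fix $N$ and $I$ as in the proposition, and put $f=u_{\le N}$, $v=u_{\le64N}$. Then
\begin{equation}\label{E:F}
\sigma F_N=F^0+\sum_{M\ge128N}S_NZ_M,\qquad F^0=S_N\cN(v),
\end{equation}
with convergence in $C(J;L^2)$. Since $T_N\le64T_{64N}$, \eqref{E:boot} and \eqref{E:slow} give, for $r\ge1/N$ and all $h,h'$,
\begin{align}
\int_I\iint_{|x-z|\le r}\big|\nabla_-\big(v^h(x)v^{h'}(z)\big)\big|^2&\lesssim Nm_N^2\,r,\label{E:v1}\\
\int_I\iint_{|x-z|\le r}|v^h(x)v^{h'}(z)|^2&\lesssim m_N^2\min\{Nr^3,T_N\}\le Nm_N^2\,r^3\omega_r^2.\label{E:v2}
\end{align}

For a symbol $p(\xi_1,\dots,\xi_4)$ define
\[
\Lambda_p(x,z)=(2\pi)^{-2d}\!\int p\;\hat v(\xi_1)\overline{\hat v(\xi_2)}\hat v(\xi_3)\overline{\hat v(\xi_4)}\,e^{ix\cdot(\xi_1-\xi_2)+iz\cdot(\xi_3-\xi_4)}d\xi.
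\]
Thus $\Lambda_1=|v(x)|^2|v(z)|^2$. Since $|\xi_3-\xi_4|\le256N$ on the support of the integrand, integrating $\Lambda_p$ in $z$ against $\nabla w(x-z)$ is the same as integrating it against $\nabla w_*(x-z)$, where $w_*=w_{256N}$.

Call $p$ \emph{regular} if $p=p_0(\xi/N)$ for a smooth $p_0$ independent of $N$. We may cut $p_0$ off outside a fixed ball, so Fourier inversion gives
\begin{equation}\label{E:sep}
\Lambda_p(x,z)=\int v^{h_1}(x)\overline{v^{h_2}(x)}\,v^{h_3}(z)\overline{v^{h_4}(z)}\,d\pi(h_1,\dots,h_4)
\end{equation}
for a measure $\pi$ of total variation $O(1)$. Call a regular symbol \emph{null} if it vanishes when $\xi_1=\xi_2=\xi_3=\xi_4$.

\begin{lemma}\label{L:null}
If $p$ is null, then
\[
\Big\|\int\nabla w_*(x-z)\Lambda_p(x,z)\,dz\Big\|_{L^1_IL^1_x}\lesssim N\eps_Nm_N.
\]
\end{lemma}

\begin{proof}
Taylor's formula yields regular vector symbols $p_j$ with
\[
Np=(\xi_1-\xi_3)\cdot p_1+(\xi_2-\xi_4)\cdot p_2+(\xi_3-\xi_4)\cdot p_3.
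\]
Represent each $p_j$ by \eqref{E:sep}. The factor $\xi_1-\xi_3$ acts as $-i\nabla_-$ on $v^{h_1}(x)v^{h_3}(z)$, and $\xi_2-\xi_4$ acts likewise on the conjugated pair. By \eqref{E:kernel}, Cauchy--Schwarz, \eqref{E:v1} and \eqref{E:v2}, these two terms contribute
\[
\lesssim N^{-1}\sum_{r\ge1/N}r^{-\gamma-1}\cdot Nm_N^2r^2\omega_r.
\]
The factor $\xi_3-\xi_4$ acts as $-i\nabla_z$, which we move onto $\nabla w_*$. By \eqref{E:kernel} and \eqref{E:v2} it contributes
\[
\lesssim N^{-1}\sum_{r\ge1/N}r^{-\gamma-2}\cdot Nm_N^2r^3\omega_r^2.
\]
By \eqref{E:ell}, both expressions are $\lesssim\ell_Nm_N^2=N\eps_Nm_N$.
\end{proof}

The symbols that occur are the following. With $a(\xi)=\chi^2(\xi/N)$ and $\zeta=\xi_3-\xi_4$, put
\begin{gather*}
b=-\int_0^1\big[a(\xi_1)\nabla a(\xi_2-\tau\zeta)+a(\xi_2)\nabla a(\xi_1+\tau\zeta)\big]d\tau,\\
c=a(\xi_2)a(\xi_1+\zeta),\qquad\beta=-2(a\nabla a)\Big(\frac{\xi_1+\xi_3}2\Big).
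\end{gather*}
Then
\begin{equation}\label{E:b}
\zeta\cdot b=a(\xi_1)a(\xi_2-\zeta)-a(\xi_1+\zeta)a(\xi_2).
\end{equation}
The symbols $Nb$, $N\beta$ and $c$ are regular, while $N(b-\beta)$ and $c-\prod_j\chi(\xi_j/N)$ are null. Also, $\beta$ is invariant under $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$, an exchange which corresponds to $x\leftrightarrow z$.

\begin{proof}[Proof of \eqref{E:mass}]
We have $\frac d{dt}\|f\|_{L^2}^2=2\Im\int\bar fF_N$. The potentials in \eqref{E:split} are real and contribute nothing. Proposition \ref{P:tri}, with $g=f$ and $\mu\approx m_N$, bounds the total contribution of the $\cR_{N,M}$ by $C\delta m_N$. For $F^0$, \eqref{E:b} gives
\[
2\Im(\bar fF^0)(x)=\int\nabla w_*(x-z)\cdot\Lambda_b(x,z)\,dz.
\]
The part coming from $\beta$ has integral zero in $x$, because $\Lambda_\beta$ is symmetric and $\nabla w_*$ is odd. By Lemma \ref{L:null}, $b-\beta$ contributes $O(\eps_Nm_N)$ on each interval of length at most $T_N$. We need $O(N^\theta)$ such intervals.
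\end{proof}

\begin{proof}[Proof of \eqref{E:source}]
Write $\|g\|=\|g\|_{L^\infty_IL^2}$. For real $W$ and any $\cR$, the definition of $\cQ_\phi$ gives, with all $L^1$ norms over $I\times\R^d$,
\begin{align*}
|\cQ_\phi(Wf,f,g)|&\le\|g\|^2\,\big\|\nabla W|f|^2\big\|_{L^1},\\
|\cQ_\phi(\cR,f,g)|&\lesssim\|g\|^2\big(\|\cR\nabla f\|_{L^1}+\|f\nabla\cR\|_{L^1}+L\|\cR f\|_{L^1}\big).
\end{align*}
At frequency $O(N)$ the gradient is convolution with a kernel of $L^1$ norm $O(N)$. Hence Proposition \ref{P:tri} shows that the sum in \eqref{E:F} contributes $O(\delta(N+L)m_N\|g\|^2)$.

To treat $F^0$ we allow symbols that are affine in a further variable $\eta$, the frequency of $g$, and set
\[
\Lambda[p+\eta\cdot p'](x,z,y)=\Lambda_p(x,z)|g(y)|^2-i\Lambda_{p'}(x,z)\cdot\overline{g(y)}\nabla g(y).
\]
Apart from the multiplier of convolution with $w$, the bracket in $\cQ_\phi(F^0,f,g)$ has symbol
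\begin{multline*}
ia(\xi_1)a(\xi_2-\zeta)(\xi_1-\eta)-ia(\xi_1+\zeta)a(\xi_2)(\xi_1+\zeta-\eta)\\
=-i\zeta c+i(\xi_1-\eta)\,\zeta\cdot b.
\end{multline*}
The factor $i\zeta$ differentiates $w$. Summing over repeated indices, we find
\begin{multline}\label{E:Q}
\cQ_\phi(F^0,f,g)=\Re\int_I\iiint\partial_k\phi(x-y)\Big(-\partial_kw_*(x-z)\Lambda[c]\\
+\partial_lw_*(x-z)\Lambda[(\xi_1-\eta)_kb_l]\Big).
\end{multline}
Decompose
\begin{align*}
c&=\Big(c-\prod_j\chi(\xi_j/N)\Big)+\prod_j\chi(\xi_j/N),\\
(\xi_1-\eta)_kb_l&=\Big((\xi_1-\eta)_k(b-\beta)_l+\tfrac12(\xi_1-\xi_3)_k\beta_l\Big)+\tfrac12(\xi_1+\xi_3-2\eta)_k\beta_l.
\end{align*}

\medskip\noindent\textit{Case (a). The null terms.}
Both expressions in large parentheses have the form $p+N^{-1}\eta\cdot p'$ with $p,p'$ null. Since $|\nabla\phi|\le1$, Lemma \ref{L:null} bounds their contribution by $C\eps_N(N+L)m_N\|g\|^2$.

\medskip\noindent\textit{Case (b). The product symbol.}
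Let $\tilde v=\chi(D/N)v$. This symbol contributes
\[
P=-\int_I\iiint\nabla\phi(x-y)\cdot\nabla w_*(x-z)\,|\tilde v(x)\tilde v(z)g(y)|^2.
\]
Replace $w_*$ by $w$, whose gradient is locally integrable, and symmetrize in $x,z$. Convexity of $\phi$ gives
\[
P=\frac\gamma2\int_I\iiint\frac{(\nabla\phi(x-y)-\nabla\phi(z-y))\cdot(x-z)}{|x-z|^{\gamma+2}}\,|\tilde v(x)\tilde v(z)g(y)|^2\ge0.
\]
This suffices when $\sigma=1$. When $\sigma=-1$ we use \eqref{E:kernel} and \eqref{E:v2} instead:
\[
P\lesssim\|g\|^2m_N^2\sum_rr^{-\gamma-1}\min\{Nr^3,T_N\}\lesssim\|g\|^2Nm_N^2\Big(\frac{T_N}N\Big)^{\frac{2-\gamma}3}.
\]
By \eqref{E:delta} this is $\lesssim\delta Nm_N\|g\|^2$.

\medskip\noindent\textit{Case (c). The symbol $\frac12(\xi_1+\xi_3-2\eta)_k\beta_l$.}
Its density is symmetric in $x,z$. We may therefore replace the kernel in \eqref{E:Q} by its symmetric part
\[
K_{kl}=\tfrac12\big(\partial_k\phi(x-y)-\partial_k\phi(z-y)\big)\partial_lw_*(x-z).
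\]
Once the kernel is symmetric, we may replace the symbol by $(\xi_1-\eta)_k\beta_l$. If $h$ is the center of $\phi$, then \eqref{E:kernel} and \eqref{E:phi} imply
\[
|K_{kl}|\lesssim\sum_{1/N\le r\le\rho}r^{-\gamma}\rho^{-1}\,1_{|x-z|\le r}\,1_{|x-y-h|\le\rho}.
\]
Apply \eqref{E:sep} to $N\beta$, write $v_j=v^{h_j}$, and note that $\xi_1-\eta$ acts as $-i\nabla_-$ on $v_1(x)g(y)$. It remains to bound $N^{-1}\sum r^{-\gamma}\rho^{-1}A_{r,\rho}$ uniformly in the $h_j$, where
\begin{gather*}
A_{r,\rho}=\int_I\iint_{|x-y-h|\le\rho}\big|\nabla_-\big(v_1(x)g(y)\big)\big|\,|g(y)v_2(x)|\,n_r(x),\\
n_r(x)=\int_{|x-z|\le r}|v_3(z)v_4(z)|\,dz.
\end{gather*}
We have $n_r(x)^2\lesssim m_N\int_{|x-z|\le r}|v_3(z)|^2dz$. Hence Cauchy--Schwarz and \eqref{E:v2} give
\[
A_{r,\rho}\le\rho^{1/2}\B_I(v,g)\|g\|\,\|v_2n_r\|_{L^2_IL^2_x}
\lesssim\rho^{1/2}\B_I(v,g)\|g\|(Nm_N^3)^{1/2}r^{3/2}\omega_r.
\]
Summing first in $\rho\ge r$ and then in $r$ by \eqref{E:ell}, we obtain
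\[
C\eps_N(Nm_N)^{1/2}\|g\|\,\B_I(v,g)\le C\eps_N\big(Nm_N\|g\|^2+\B_I(v,g)^2\big).
\]
Since $\eps_N\le\delta$, this completes the proof of \eqref{E:source}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first close the estimates when $\delta$ is small.

\begin{proposition}\label{P:final}
There is $\delta_0=\delta_0(d,\gamma)>0$ with the following property. If $\delta\le\delta_0$, $u_0\in H^\infty$, and $\|S_Nu_0\|_{L^2}^2\le m_N$ for all $N\ge\kappa$, then
\[
E_{[0,T]}(u)\le2,\qquad X_{[0,T]}(u)\le10C_d.
\]
\end{proposition}

\begin{proof}
On $[0,T]$, both $u$ and $\nabla u$ are bounded in $L^2\cap L^\infty$. As $d\ge3$, this gives $\B_I(u_{\le N},u_{\le M})^2\le C(u)|I|$ uniformly in $N,M$. Since $m_N\ge m_\kappa>0$, the quantities $E_{[0,T']}$ and $X_{[0,T']}$ are finite and continuous in $T'$. At $T'=0$ they are at most $1$ and $0$.

Suppose that \eqref{E:boot} holds on $J=[0,T']$. By \eqref{E:mass}, $E_J\le1+C\delta$. Let $\kappa\le N\le M$ and $|I|\le T_M$. Splitting $I$ into at most $64$ pieces and using \eqref{E:slow}, we have
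\[
\B_I(u_{\le64N},u_{\le M})^2+\B_I(u_{\le64M},u_{\le N})^2\lesssim Mm_Nm_M.
\]
By \eqref{E:source}, applied at the frequencies $N$ and $M$, Lemma \ref{L:Mor} holds for the pair $u_{\le N},u_{\le M}$ with $K=C\delta Mm_Nm_M$. Thus $X_J\le9C_d+C\delta$. For small $\delta_0$ we get $E_J\le2$ and $X_J\le10C_d$. This strictly improves \eqref{E:boot}, and the proposition follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $u_0\ne0$ take
\begin{equation}\label{E:env}
m_N=\int\min\{1,2N/|\xi|\}\,|\hat u_0(\xi)|^2d\xi.
\end{equation}
Then \eqref{E:slow} holds and $\|S_Nu_0\|_{L^2}^2\le m_N$. Because $-\frac12<s<0$,
\[
\sum_{N\ge\kappa}N^{2s}m_N\approx\|u_0\|_{H^s_\kappa}^2\le R^2.
\]
In particular $m_N\lesssim R^2N^{-2s}$. If $\delta\le\delta_0$, then Proposition \ref{P:final} and \eqref{E:Hk} give
\[
\|u(t)\|_{H^s}\le\kappa^{|s|}\|u(t)\|_{H^s_\kappa}\lesssim\kappa^{|s|}\|u_0\|_{H^s},\qquad0\le t\le T.
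\]
So we only have to choose $\theta$ and $\kappa$.

For $\sigma=1$ take $\theta=0$. Since $s>s_+$, we have $\delta\lesssim R^2\kappa^{-1-2s}\ell_\kappa$. This is at most $\delta_0$ if $\kappa\approx A(1+R^2\Gamma)^{1/(2(s-s_+))}$ with $A=A(d,\gamma,s)$ large, which proves \eqref{E:const}. If $\gamma>1$ and $s=s_c$, then $\delta\approx\|u_0\|^2_{H^{s_c}_\kappa}$, which tends to $0$ as $\kappa\to\infty$. This proves the remark following the theorem.

For $\sigma=-1$, the hypothesis $s>s_-$ says that $(1+2s-2s_+)(2-\gamma)>-6s$. Hence there is $\theta$ with
\[
0\le\theta<2(s-s_+)<1,\qquad(1+\theta)(2-\gamma)>-6s.
\]
As $\ell_N\lesssim_TN^{1+2s_+}\log(2+N)$, we have
\[
\delta\lesssim_TR^2\sum_{N\ge\kappa}N^{\theta-2(s-s_+)}\log(2+N)+R^2\kappa^{-2s-(1+\theta)(2-\gamma)/3}.
\]
This is at most $\delta_0$ for $\kappa=\kappa(R,T)$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:exist}]
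Let $u^n$ be the solution with data $S_nu_0$, $n$ dyadic. Fix $T$, define $m_N$ from $u_0$ by \eqref{E:env}, and choose $\theta,\kappa$ as above, decreasing $\delta_0$ if necessary. Proposition \ref{P:final} applies to every $u^n$ with these parameters.

Let $N\ge\kappa$ and $g=e^{it\Delta/2}\psi$, where $\|\psi\|_{L^2}=1$ and $\psi$ has frequency in $|\xi|\le2N$. The quantity
\[
Y=\sup_{M\ge N}\ \sup_{|I|\le T_M}(Mm_M)^{-1}\B_I(u^n_{\le M},g)^2
\]
is finite. Lemma \ref{L:Mor} with $G=0$ and \eqref{E:source} give $Y\lesssim1+\delta Y$, so $Y\lesssim1$. We may therefore use Proposition \ref{P:tri} with $\mu\approx1$. Let $Z^n_M$ be $Z_M$ for the solution $u^n$, and put $D_M^n(t)=\int_0^te^{-it'\Delta/2}Z^n_M\,dt'$. By duality,
\[
\|S_ND_M^n(t)\|_{L^2}\lesssim M^\theta\eps_Mm_N^{1/2},\qquad\kappa\le N\le M/128.
\]
For frequencies above $M/128$ we use $\|\cN(u^n_{\le M})\|_{L^2}\lesssim M^\gamma m_M^{3/2}$, which follows from \eqref{E:kernel}. Since $m_M=O(M)$ and $\gamma<2$, the two bounds give
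\[
\|D^n_M(t)\|_{H^{-4}}\le C(u_0,T)\big(M^\theta\eps_M+M^{-1/2}\big),\qquad M\ge128\kappa.
\]
This is summable in $M$. Thus, as $M\to\infty$,
\begin{equation}\label{E:Duh}
e^{-it\Delta/2}u^n(t)=S_nu_0-i\sigma\int_0^te^{-it'\Delta/2}\cN(u^n_{\le M})\,dt'+o_{H^{-4}}(1)
\end{equation}
uniformly in $n$ and $t\in[0,T]$.

It follows that the $u^n$ are equicontinuous in $H^{-4}$, and they are bounded in $H^s$. By a diagonal argument, a subsequence converges weakly in $H^s$ for every $t\ge0$. The limit $u$ satisfies \eqref{E:main} and $\|S_Nu(t)\|^2_{L^2}\le2m_N$ for $N\ge\kappa$, $t\le T$. For fixed $M$ and $t$, the functions $u^n_{\le M}(t)$ are bounded in $L^2\cap L^\infty$ and converge locally uniformly. As $w$ is locally integrable and vanishes at infinity, $\cN(u^n_{\le M})\rightharpoonup\cN(u_{\le M})$ in $L^2$. By dominated convergence in time, \eqref{E:Duh} passes to the limit. This gives the Duhamel formula and continuity in $H^{-4}$. Continuity in $H^s$ then follows from \eqref{E:Hk} and $\sum N^{2s}m_N<\infty$.
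\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

We use the small dispersion method of \cite{CCT1}, in one case with two phases as in \cite{CDS}. Consider
\begin{equation}\label{E:nu}
i\partial_\tau U+\tfrac\nu2\Delta U=\sigma\cN(U).
\end{equation}
Following \cite{CM}, we work in $\mathcal Y=L^2\cap\mathcal FL^1$, on which the linear flow is isometric. Splitting $\hat w$ at $|\xi|=1$ gives $\|w*(f_1\bar f_2)\|_{\mathcal FL^1}\lesssim\|f_1\|_{\mathcal Y}\|f_2\|_{\mathcal Y}$, so $\cN$ is Lipschitz on bounded subsets of $\mathcal Y$. Duhamel's formula, Gronwall's inequality and continuity then give the following statement as $\nu\to0$. If $\tilde U$ is bounded in $C([0,\tau_0];\mathcal Y)$ uniformly in $\nu$ and solves \eqref{E:nu} with error $O_{\mathcal Y}(\nu)$, then the exact solution with the same data satisfies
\begin{equation}\label{E:stab}
\|U-\tilde U\|_{L^\infty_{[0,\tau_0]}\mathcal Y}=O(\nu).
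\end{equation}

We also use an elementary fact. Let $\varphi\in\mathcal S$, and let $\Theta$ be smooth and real with $\nabla\Theta\ne0$ almost everywhere on the support of $\varphi$. As $|K|\to\infty$, the Fourier transform of $\varphi e^{iK\Theta}$ is bounded and tends to zero pointwise, by nonstationary phase and approximation in $L^1$. Its $L^2$ norm is constant. Hence $\varphi e^{iK\Theta}\to0$ in $H^s$ for $s<0$, and in $\dot H^s$ for $-\frac d2<s<0$.

\medskip\noindent\textit{Case 1. $s<-\frac12$.}
Let $\psi$ be a Gaussian, $V=w*|\psi|^2$, and
\[
\Theta(\tau,x)=\int_\tau^1V(x-\tau'e_1)\,d\tau'.
\]
All derivatives of $V$ are bounded. The function $\Theta(0,\cdot)$ is positive and vanishes at infinity, so it is not constant. Choose $\varphi\in C_c^\infty$ supported where $\nabla\Theta(0,\cdot)\ne0$, with $\|\varphi\|_{H^s}>\eps^{-1}$. Put
\[
A(\tau,x)=\sqrt K\,\big(\psi e^{-i\sigma K\tau V}\big)(x-\tau e_1),\qquad B=\varphi\,e^{i\sigma K\Theta},
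\]
and fix $K>0$ so large that $\|B(0)\|_{H^s}<\eps$. These amplitudes satisfy
\[
i(\partial_\tau+\partial_1)A=\sigma(w*|A|^2)A,\qquad i\partial_\tau B=\sigma(w*|A|^2)B.
\]
Moreover $\|w*(A\bar Be^{i\lambda x_1})\|_{\mathcal FL^1}=O(\lambda^{\gamma-d})=O(\lambda^{-1})$ as $\lambda\to\infty$. Therefore
\[
\tilde U=Ae^{i\lambda(x_1-\tau/2)}+\lambda^{-1/2}B
\]
solves \eqref{E:nu} on $[0,1]$ with $\nu=\lambda^{-1}$ and error $O_{\mathcal Y}(\nu)$. Let $U$ be the exact solution with the same data. Then $u(t,x)=\lambda^{1/2}U(\lambda t,x)$ solves \eqref{E:H}. The fast wave $\lambda^{1/2}Ae^{i\lambda x_1}$ has $H^s$ norm $O(\lambda^{s+1/2})$, which tends to $0$. By \eqref{E:stab},
\[
\|u(0)\|_{H^s}\to\|B(0)\|_{H^s}<\eps,\qquad\|u(\lambda^{-1})\|_{H^s}\to\|\varphi\|_{H^s}>\eps^{-1}.
\]

\medskip\noindent\textit{Case 2. $-\frac12\le s<s_c$.}
Let $\varphi$ be a Gaussian with $\|\varphi\|_{H^s}>\eps^{-1}$. The potential $V=w*|\varphi|^2$ is real analytic and not constant, so $\nabla V\ne0$ almost everywhere. Fix $K>0$ with $\|\varphi e^{i\sigma KV}\|_{\dot H^s}<\eps$. The function $\tilde U=\varphi e^{i\sigma(K-\tau)V}$ solves \eqref{E:nu} on $[0,K]$ with error $O_{\mathcal Y}(\nu)$. Take $\nu=\lambda^{2(s-s_c)}$, which tends to $0$ as $\lambda\to\infty$, and let $U$ be the exact solution with the same data. Then
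\[
u(t,x)=\lambda^{d/2-s}U(\tau,\lambda x),\qquad\tau=\lambda^{\gamma-2s}t,
\]
solves \eqref{E:H}, and
\[
\|u(t)\|_{H^s}^2=\int(\lambda^{-2}+|\xi|^2)^s|\hat U(\tau,\xi)|^2d\xi.
\]
For $\lambda\ge1$ this lies between $\|U(\tau)\|_{H^s}^2$ and $\|U(\tau)\|_{\dot H^s}^2$. So $\|u(0)\|_{H^s}<\eps$, while \eqref{E:stab} gives
\[
\liminf_{\lambda\to\infty}\|u(K\lambda^{2s-\gamma})\|_{H^s}\ge\|\varphi\|_{H^s}>\eps^{-1}.
\]

In both cases the data are Schwartz and the final time tends to $0$, so it suffices to take $\lambda$ large. \qed

\end{document}
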